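\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Env}{\mathcal{E}}
\newcommand{\Pairs}{\mathfrak{P}}
\newcommand{\Covs}{\mathfrak{R}}
\newcommand{\Hol}{\mathcal{X}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Necessary and Sufficient Conditions for the Emergence of Fractional Brownian Motion and Related Models of Anomalous Diffusion from a Heterogeneous Surround}
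\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bender, Butko, D'Ovidio and Pagnini gave sufficient conditions under which a test-particle, coupled to $N$ Brownian particles with independent random masses, converges to a Gaussian process with stationary increments. We give a necessary and sufficient condition for convergence of this system to a nonzero Gaussian process. The masses and the coupling constants may have any joint distribution and may depend on $N$ in any way. Convergence of finite dimensional distributions on one time interval already implies convergence in H\"older norms on every bounded interval. We also determine all possible limits, Gaussian or not. They include ageing processes such as the Riemann--Liouville fractional Brownian motion, and they exclude fractional Brownian motion with $H<1/2$. For independent masses, the criterion becomes a Lindeberg condition. It replaces the lower cutoff and the moment bound of the earlier theorem, and no tightness assumption is needed. We obtain the exact range of coupling exponents in which fractional Brownian motion with $H\in(1/2,1)$ can emerge.

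\textbf{Keywords:} anomalous diffusion, fractional Brownian motion, Riemann--Liouville process, heterogeneous ensemble, Langevin equations, functional limit theorems, Stieltjes functions, Bernstein functions.
\end{abstract}

\section{Introduction}

\textbf{Motivation and goal:}
Fractional Brownian motion (fBm) is a standard description of anomalous diffusion, and it is natural to ask which particle dynamics produce it. Bender, Butko, D'Ovidio and Pagnini~\cite{BBDP}, developing an idea of~\cite{DOvidio}, studied a test-particle which exchanges momentum with $N$ Brownian surround-particles of different masses. Their main result~\cite[Theorem~2.1]{BBDP} states that the position of the test-particle converges, as $N\to\infty$, to a centered Gaussian process with covariance proportional to
\[
v(t)+v(s)-v(|t-s|),
\]
where $v$ is computed from the distribution of the masses. The theorem is proved for independent masses and nearly equal coupling constants which decay as powers of $N$. It requires a lower cutoff of the masses, a bound on their fourth negative moment, and monotone convergence of a transform of their distribution. Convergence in the space of continuous functions needs further hypotheses. To our knowledge, this is the strongest limit theorem available for the model.

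Our goal is to decide exactly when the test-particle has a Gaussian limit, and to find every process which the dynamics can generate.

\smallskip
\textbf{A criterion for convergence:}
We describe the surround by two explicit rational functions, the friction $\Psi_N$ and the noise $S_N$. A nonzero Gaussian limit exists if and only if, after a common normalization, both converge in probability to deterministic functions which are positive somewhere (Theorem~\ref{thm:main}). Nothing is assumed about the masses and couplings except that they are positive.

The proof in~\cite{BBDP} shows that the action of the test-particle on the surround is negligible, which leaves a superposition of Ornstein--Uhlenbeck processes. Long memory has been derived from such superpositions since Granger~\cite{Granger}; see~\cite{IT,BBT} for Gamma distributed relaxation rates. Here the action on the surround is kept, and it may dominate in the limit. This produces processes with nonstationary increments, for instance the Riemann--Liouville fBm with any index in $(1/2,3/2)$. On the other hand, no choice of the parameters produces subdiffusion. In this respect the model differs from Kac--Zwanzig heat baths~\cite{Kupferman} and from bead-spring networks~\cite{McKinley}.

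As in~\cite{BBDP}, we condition on the masses to obtain a Gaussian process. Two further tools are borrowed. Double Laplace transforms of covariances are customary for generalized Langevin equations, see, e.g.,~\cite{Pottier}. The positivity of the response function is an instance of the duality between complete Bernstein and Stieltjes functions~\cite{SSV}, which is familiar in viscoelasticity~\cite{Hanyga}. Our contribution rests on estimates which hold uniformly in all parameters, and on the fact that the law of the limit determines both the friction and the noise.

\smallskip
\textbf{Independent masses and the fractional Brownian motion:}
For independent masses and nearly equal couplings, we express the criterion through the mass distribution (Theorem~\ref{thm:iid} and Corollary~\ref{cor:BBDP}). The monotonicity and tightness hypotheses of~\cite{BBDP} can be deleted. The cutoff and the moment bound are replaced by a Lindeberg condition, which is also necessary, and which holds automatically for the limits in all examples of~\cite{BBDP}. We also determine all coupling exponents for which fBm with $H\in(1/2,1)$ can occur (Example~\ref{ex:fbm}).

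\smallskip
\textbf{Non-Gaussian limits:}
Random diffusion coefficients and random Hurst parameters are obtained in~\cite[Theorem~3.1]{BBDP} by randomizing the parameters. Non-Gaussian limits caused by a few slow components are known for aggregated autoregressive processes~\cite{PS}. We prove that the limits of the particle system are precisely the mixtures of its Gaussian limits (Theorem~\ref{thm:mix}). For convergence to a prescribed non-Gaussian mixture we give a sufficient condition only.

Section~\ref{sec:statement} contains the model, the results on Gaussian limits and examples. Section~\ref{sec:mix} treats general limits. The results of Section~\ref{sec:statement} are proved in Section~\ref{sec:proofs}, which does not rely on Section~\ref{sec:mix}.

\section{Gaussian Limits as a Result of the Friction and the Noise Exerted by the Surround-Particles}\label{sec:statement}

Fix $\sigma,\gamma>0$. The test-particle has mass $M_N$, position $X^N$ and velocity $V^N$. The $k$-th surround-particle has mass $m_{k,N}$, relaxation rate $\lambda_{k,N}:=\gamma m_{k,N}$ and velocity $U^{k,N}$. The system of~\cite{BBDP} reads
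\begin{align}\label{eq:system}
\left\{\begin{array}{ll}
dX^N_t=V^N_t\,dt, & X^N_0=0,\\[2pt]
M_N\,dV^N_t=\sum_{k=1}^N\big(\beta_{k,N}U^{k,N}_t-\alpha_{k,N}V^N_t\big)dt, & V^N_0=0,\\[2pt]
dU^{k,N}_t=-\lambda_{k,N}U^{k,N}_t\,dt+\frac{\alpha_{k,N}}{m_{k,N}}V^N_t\,dt+\sqrt{2\sigma}\,dW^k_t,\quad & U^{k,N}_0=u_0^{k,N},
\end{array}\right.
\end{align}
where $k=1,\ldots,N$ and the $W^k$ are Wiener processes. We call
\[
\Env_N:=\big(M_N,(m_{k,N},\alpha_{k,N},\beta_{k,N})_{k\le N}\big)
\]
the \emph{environment}. In the derivation of~\eqref{eq:system}, the number $\gamma m_{k,N}^2-\beta_{k,N}$ is the friction between the $k$-th particle and the thermal bath. If it is positive for all $k$, we call the environment \emph{dissipative}. We do not require this property.

\begin{assumption}\label{asmp:general}
The environment $\Env_N$ is a random vector with positive entries. We have $u_0^{k,N}=\sqrt{\sigma/\lambda_{k,N}}\,g_{k,N}$ with standard normal variables $g_{k,N}$. For each $N$, the elements $\Env_N,g_{1,N},\ldots,g_{N,N},W^1,\ldots,W^N$ are independent.
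\end{assumption}

For $z>0$, define the \emph{friction} and the \emph{noise} by
\begin{align}\label{eq:PsiS}
\begin{split}
\Psi_N(z)&:=M_Nz+\sum_{k=1}^N\alpha_{k,N}\left(1-\frac{\beta_{k,N}}{m_{k,N}(z+\lambda_{k,N})}\right),\\
S_N(z)&:=\sum_{k=1}^N\frac{\sigma\beta_{k,N}^2}{\lambda_{k,N}(z+\lambda_{k,N})}.
\end{split}
\end{align}
To describe their limits we put, for a finite measure $\pi$ on the compact interval $[0,\infty]$ and for $z,t>0$,
\[
S_\pi(z):=\int\frac{1+\lambda}{z+\lambda}\,\pi(d\lambda),\qquad
\Phi_\pi(t):=\int\frac{1+\lambda}{\lambda}\big(1-e^{-\lambda t}\big)\,\pi(d\lambda).
\]
The integrands are extended by continuity to $\lambda=0$ and $\lambda=\infty$. The functions $\Phi_\pi$ are exactly the Bernstein functions, and $\pi(\{0\})$ is the drift of $\Phi_\pi$.

\begin{definition}\label{def:adm}
A pair $(\Psi,S)$ of functions on $(0,\infty)$ is \emph{admissible} if
\[
\Psi(z)=c+(z-1)S_\eta(z),\qquad S=S_\pi
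\]
for some $c\in\mathbb R$ and finite measures $\eta,\pi$ on $[0,\infty]$, and if each of $\Psi$ and $S$ takes a positive value. The set $\Pairs$ of admissible pairs carries the metrizable topology of convergence at all rational $z>0$.
\end{definition}

Both functions of an admissible pair are analytic. The function $S$ is positive and nonincreasing, and $zS(z)$ is nondecreasing. Moreover,
\begin{equation}\label{eq:Psiprime}
\Psi'(z)=\int\Big(\frac{1+\lambda}{z+\lambda}\Big)^2\eta(d\lambda).
\end{equation}
Hence $\Psi$ is concave, and either $\Psi$ is constant or $\Psi'>0$ everywhere. The pair $(\Psi_N,S_N)$ is admissible, with $c=\Psi_N(1)$ and
\[
\eta_N=M_N\delta_\infty+\sum_k\frac{\alpha_{k,N}\beta_{k,N}}{m_{k,N}(1+\lambda_{k,N})^2}\,\delta_{\lambda_{k,N}},\qquad
\pi_N=\sum_k\frac{\sigma\beta_{k,N}^2}{\lambda_{k,N}(1+\lambda_{k,N})}\,\delta_{\lambda_{k,N}}.
\]

For $T>0$ and $0<\theta<1/2$, let $\Hol_{\theta,T}$ be the closure of the smooth functions on $[0,T]$ in the $\theta$-H\"older norm. It is a separable Banach space, continuously embedded in $C[0,T]$. We can now state our principal result.

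\begin{theorem}\label{thm:main}
Fix $t_0>0$ and let Assumption~\ref{asmp:general} hold.

\smallskip\noindent
(i) For each $(\Psi,S)\in\Pairs$ there is a continuous centered Gaussian process $(Z^{\Psi,S}_t)_{t\ge0}$, unique in law, whose covariance $R=R^{\Psi,S}$ is nonnegative and satisfies
\begin{equation}\label{eq:Laplace}
\int_0^\infty\!\!\int_0^\infty e^{-zs-wt}R(s,t)\,ds\,dt=\frac{S(z)+S(w)}{zw(z+w)\Psi(z)\Psi(w)}
\end{equation}
whenever $\Psi(z),\Psi(w)>0$. Another admissible pair gives the same law on $[0,t_0]$ if and only if it equals $(\ell\Psi,\ell^2S)$ for some $\ell>0$.

\smallskip\noindent
(ii) The following statements are equivalent.
\begin{enumerate}
\item[(a)] The processes $(X^N_t)_{t\in[0,t_0]}$ converge in finite dimensional distributions to a centered Gaussian process which does not vanish identically on $[0,t_0)$.
\item[(b)] There are random variables $L_N>0$ and deterministic functions $\Psi,S:(0,\infty)\to\mathbb R$, each taking a positive value, such that for every $z>0$
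\begin{equation}\label{eq:criterion}
\frac{\Psi_N(z)}{L_N}\longrightarrow\Psi(z),\qquad \frac{S_N(z)}{L_N^2}\longrightarrow S(z)\qquad\text{in probability.}
\end{equation}
\end{enumerate}
If (a) holds, one can take $L_N=|\Psi_N(1)|+\Psi_N'(1)$.

\smallskip\noindent
(iii) If (b) holds, then $(\Psi,S)$ is admissible and $X^N\to Z^{\Psi,S}$ in distribution on $\Hol_{\theta,T}$ for all $T>0$ and $\theta<1/2$. Moreover, the conditional law of $X^N$ given $\Env_N$ converges weakly, in probability, to the law of $Z^{\Psi,S}$.

\smallskip\noindent
(iv) Let $M>0$. Every admissible pair occurs in~\eqref{eq:criterion} for some deterministic environments with $M_N=M$. These can be chosen dissipative if and only if $\Psi>0$ on $(0,\infty)$.
\end{theorem}

The range of $\theta$ cannot be enlarged, since the Wiener process is among the limits. In the next statement, $B^h$ is an fBm with Hurst parameter $h$, where $B^1_t=tB^1_1$. We write $I^\vartheta f(t):=\Gamma(\vartheta)^{-1}\int_0^t(t-s)^{\vartheta-1}f(s)\,ds$ and $I^0f:=f$.

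\begin{proposition}\label{prop:limits}
Let $(\Psi,S_\pi)\in\Pairs$ and $Z:=Z^{\Psi,S_\pi}$.

\smallskip\noindent
(i) The increments of $Z$ are nonnegatively correlated, and $\Var Z_T\ge\frac{T-t}{t}\Var Z_t>0$ for $0<t<T$. In particular, $Z$ is not a multiple of an fBm with $H<1/2$.

\smallskip\noindent
(ii) The process $Z$ has stationary increments on $[0,t_0]$ if and only if $\Psi$ is constant. If $\Psi\equiv1$, then $\Var Z_t=2\int_0^t\Phi_\pi(\tau)\,d\tau$.

\smallskip\noindent
(iii) The self-similar processes among the $Z^{\Psi,S}$ are, in law, exactly the nonzero multiples of $I^\vartheta B^h$ with $\vartheta\in[0,1]$ and $h\in[1/2,1]$.
\end{proposition}

We next specialize to independent masses.

\begin{assumption}\label{asmp:iid}
The mass $M_N=M$ is a constant. The couplings are deterministic, and there are $\alpha_N,\beta_N>0$ such that $\alpha_{k,N}/\alpha_N\to1$ and $\beta_{k,N}/\beta_N\to1$ uniformly in $k$. For each $N$, the masses $m_{1,N},\ldots,m_{N,N}$ are i.i.d.\ with an arbitrary distribution $\mu_N$ on $(0,\infty)$.
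\end{assumption}

In this setting we put $q_N:=\big(\beta_N/(N\alpha_N)\big)^2$.

\begin{theorem}\label{thm:iid}
Let Assumptions~\ref{asmp:general} and~\ref{asmp:iid} hold. Let $v\not\equiv0$ be continuous on $[0,t_0]$ with $v(0)=0$, and let $Z$ be a centered Gaussian process with
\begin{equation}\label{eq:covv}
\Cov(Z_t,Z_s)=\frac{\sigma}{\gamma^2}\big(v(t)+v(s)-v(|t-s|)\big),\qquad s,t\in[0,t_0].
\end{equation}
Consider the conditions
\begin{enumerate}
\item[(C1)] $N\alpha_N\to\infty$, \ $N\alpha_N^2/\beta_N\to0$ \ and \ $q_N\to0$;
\item[(C2)] $N\mu_N\big((0,Kq_N]\big)\to0$ for every $K>0$;
\item[(C3)] $v$ has a derivative $\dot v$ on $(0,t_0]$, and
\[
Nq_N\int_{(q_N,\infty)}\frac{1-e^{-\gamma yt}}{y^2}\,\mu_N(dy)\longrightarrow\dot v(t),\qquad t\in(0,t_0].
\]
\end{enumerate}
(i) If (C1)--(C3) hold, then $X^N\to Z$ in distribution on $\Hol_{\theta,t_0}$ for all $\theta<1/2$.

\smallskip\noindent
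(ii) Let $X^N\to Z$ in finite dimensional distributions. If $v$ is not of the form $c_1t+c_2t^2$, then (C1)--(C3) hold. If $v$ is of this form and (C1) holds, then (C2) and (C3) hold.
\end{theorem}

For comparison with~\cite{BBDP}, let $\ee_N(t):=\int_{(0,\infty)}y^{-2}(1-e^{-\gamma yt})\,\mu_N(dy)$.

\begin{corollary}\label{cor:BBDP}
Let Assumptions~\ref{asmp:general} and~\ref{asmp:iid} hold with $\alpha_N=C_\alpha N^{-a}$ and $\beta_N=C_\beta N^{-b}$, where
\begin{equation}\label{eq:triangle}
a<1,\qquad a-1<b<2a-1.
\end{equation}
Suppose that $Nq_N\ee_N(t)\to\dot v(t)\in(0,\infty)$ for $t\in(0,t_0]$. Then $\sigma\gamma^{-2}\dot v=\Phi_\pi$ on $(0,t_0]$ for a unique measure $\pi$. Let $Z$ be given by~\eqref{eq:covv} with $v(t):=\int_0^t\dot v(\tau)d\tau$. Then $X^N\to Z$, in finite dimensional distributions or equivalently on $\Hol_{\theta,t_0}$, if and only if
\begin{equation}\label{eq:Lindeberg}
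Nq_N\int_{(0,Kq_N]}\frac{\mu_N(dy)}{y}\longrightarrow0\qquad\text{for every }K>0.
\end{equation}
Any one of the following conditions implies~\eqref{eq:Lindeberg}:
\begin{enumerate}
\item[(a)] $\Phi_\pi$ has no drift, that is, $\pi(\{0\})=0$;
\item[(b)] $\mu_N$ is supported in $[cN^{-d},\infty)$, where $c>0$ and $d<2(1+b-a)$;
\item[(c)] $\int y^{-4}\mu_N(dy)=O(N^{d'})$, where $d'<7+8(b-a)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The corollary contains both parts of~\cite[Theorem~2.1]{BBDP}; we read the asymptotics of the couplings there as uniform in $k$, as they are used in its proof. That theorem assumes $a<1$, $b>0$ and $\delta:=2(a-b)-1\ge0$, which imply~\eqref{eq:triangle}. It also assumes that $\ee_N/m_N^*$ converges monotonically, where $N^\delta m_N^*\to C_\delta$. Since $Nq_N=(C_\beta/C_\alpha)^2N^\delta$, our $v$ is the $v$ of~\cite{BBDP} multiplied by $C_\beta^2C_\delta/C_\alpha^2$. Finally, it assumes both $d<b$ and $d'<5+8(b-a)$. The first of these implies~(b), and the second implies~(c). The additional Assumption~2.4 of~\cite{BBDP}, which gives convergence on $C[0,t_0]$ there, is not needed. Example~\ref{ex:mix}(ii) shows that equality cannot be allowed in (b) or~(c).
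\end{remark}

\begin{example}\label{ex:fbm}
\textbf{The exact range of exponents for fBm:}
Let $H\in(1/2,1)$, and let $\alpha_N=C_\alpha N^{-a}$, $\beta_N=C_\beta N^{-b}$ with arbitrary $a,b\in\mathbb R$. There are distributions $\mu_N$ for which $X^N$ converges to a nonzero multiple of $B^H$ if and only if
\[
a<1,\qquad a-1<b<\min\{2a-1,\;a-1/2\}.
\]
For necessity, apply Theorem~\ref{thm:iid}(ii). Condition (C1) is~\eqref{eq:triangle}. The second derivative in $t$ of the left hand side of (C3) is bounded in modulus by $\gamma^2Nq_N$, whereas that of $t^{2H-1}$ is unbounded. Comparing second differences, we get $Nq_N\to\infty$, that is, $b<a-1/2$.

For sufficiency, let $\mu_N$ be the Gamma distribution with shape $3-2H$ and scale $s_N:=(Nq_N)^{1/(3-2H)}\to\infty$. Then
\[
Nq_N\ee_N(t)=\int_0^\infty\frac{(1-e^{-\gamma yt})\,y^{-2H}e^{-y/s_N}}{\Gamma(3-2H)}\,dy\longrightarrow\frac{(\gamma t)^{2H-1}}{(2-2H)(2H-1)},
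\]
and Corollary~\ref{cor:BBDP}(a) applies. These masses have no lower cutoff, and their fourth negative moment is infinite. For comparison, \cite[Example~2.1]{BBDP} obtains fBm for $a<1$, $b>0$ and $1/2<a-b<2/3$.
\end{example}

\begin{example}
\textbf{Riemann--Liouville fBm:}
Fix $\vartheta\in(0,1)$, and let $\xi_1,\xi_2,\ldots$ be independent Gamma variables with shape $\vartheta$ and scale $1$. Consider the dissipative environments
\[
M_N=M,\qquad m_{k,N}=N\xi_k,\qquad \alpha_{k,N}=N^{\vartheta+1/2},\qquad \beta_{k,N}=\tfrac{N}{N+1}\,\gamma m_{k,N}^2 .
\]
With $L_N:=N^{3/2}$ we have
\[
\frac{\Psi_N(z)}{L_N}=N^{\vartheta-1}\sum_{k=1}^N\frac{z}{z+\gamma N\xi_k}+O(N^{\vartheta-1}).
\]
The mean of the main term tends to
\[
\frac{(z/\gamma)^\vartheta}{\Gamma(\vartheta)}\int_0^\infty\frac{u^{\vartheta-1}}{1+u}\,du=\Gamma(1-\vartheta)(z/\gamma)^\vartheta,
\]
and its variance is at most $N^{\vartheta-1}$ times its mean. By the law of large numbers and dominated convergence,
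\[
\frac{S_N(z)}{L_N^2}=\frac{\sigma N}{(N+1)^2}\sum_{k=1}^N\xi_k^2\,\frac{\gamma N\xi_k}{z+\gamma N\xi_k}\longrightarrow\sigma\vartheta(\vartheta+1)
\]
in probability. By Theorem~\ref{thm:main} and~\eqref{eq:Laplace}, $X^N$ converges to a multiple of $\int_0^t(t-s)^\vartheta dW_s$. This is the Riemann--Liouville fBm of index $\vartheta+1/2\in(1/2,3/2)$. Here the limiting noise is white, and the memory comes entirely from the action of the test-particle on the surround.
\end{example}

The proofs in Section~\ref{sec:proofs} proceed in four steps. Let $\Covs$ be the closure, under locally uniform convergence on $[0,\infty)^2$, of the set of covariances of the test-particle in all deterministic environments of all sizes.

\medskip\noindent
\textbf{Step 1}: From the positivity of the response function we derive equicontinuity and analyticity in $\Covs$, and a lower bound on the growth of the variance when the friction is negative.

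\medskip\noindent
\textbf{Step 2}: We show that~\eqref{eq:Laplace} defines a continuous map from $\Pairs$ to $\Covs$, which is injective up to normalization.

\medskip\noindent
\textbf{Step 3}: We show that convergence of the covariances forces convergence of the normalized pairs. Conditioning on the environment then gives Theorem~\ref{thm:main}.

\medskip\noindent
\textbf{Step 4}: For independent masses, we reduce~\eqref{eq:criterion} to a weak law of large numbers.

\section{Conditionally Gaussian Limits as a Result of Persisting Randomness of the Environment}\label{sec:mix}

We now allow the friction and the noise to remain random in the limit. By Lemma~\ref{lem:inverse} below, $\Covs$ consists of the zero function and the covariances $R^{\Psi,S}$ with $(\Psi,S)\in\Pairs$. Let $P_R$ be the centered Gaussian law with covariance $R\in\Covs$.

\begin{theorem}\label{thm:mix}
Let Assumption~\ref{asmp:general} hold, and let $0<\theta<1/2$.

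\smallskip\noindent
(i) If the random variables $X^N_{T'}$ are tight for some $T'>0$, then the processes $X^N$ are tight in $\Hol_{\theta,T}$ for every $T<T'$.

\smallskip\noindent
(ii) Suppose that, for some random variables $L_N>0$, the pairs $(\Psi_N/L_N,S_N/L_N^2)$ converge in distribution on $\Pairs$ to a random pair $(\Psi,S)$. Then the laws of $X^N$ converge on every $\Hol_{\theta,T}$ to the mixture $\E[P_{R^{\Psi,S}}]$.

\smallskip\noindent
(iii) A process $(Z_t)_{t\ge0}$ is the limit of $X^N$ in finite dimensional distributions for some sequence of environments if and only if its finite dimensional distributions are those of $\int P_R\,\Pi(dR)$ for a Borel probability measure $\Pi$ on $\Covs$. The convergence then holds on every $\Hol_{\theta,T}$.
\end{theorem}

\begin{proof}
Given $\Env_N$, the law of $X^N$ is $P_{R_N}$, where $R_N:=R^{\Psi_N,S_N}$ (Lemma~\ref{lem:repr}).

(i) For a standard normal variable $g$ we have
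\[
\PP(|X^N_{T'}|>K)\ge\PP\big(R_N(T',T')>K^2\big)\,\PP(|g|>1).
\]
So the variables $R_N(T',T')$ are tight, and the claim follows from Lemma~\ref{lem:compact}.

(ii) Normalizing the pair does not change $R_N$. The map $(\Psi,S)\mapsto P_{R^{\Psi,S}}$ is continuous by Lemmas~\ref{lem:compact} and~\ref{lem:cont}. It remains to apply the continuous mapping theorem.

(iii) Let $X^N$ converge in finite dimensional distributions. As in (i), $R_N(j,j)$ is tight for every $j\in\mathbb N$. By Lemma~\ref{lem:compact}, the laws of $R_N$ are tight on $\Covs$, and any limit point $\Pi$ represents the limit of $X^N$. Part (i) gives convergence on $\Hol_{\theta,T}$.

Conversely, $\Covs$ is separable and $\Covs\setminus\{0\}$ is dense in it. Hence any $\Pi$ is a weak limit of finitely supported probability measures $\Pi_n$ on $\Covs\setminus\{0\}$. For each atom of $\Pi_n$, Theorem~\ref{thm:main}(iv) provides a deterministic sequence of environments. Select one of these sequences at random, with the weights of $\Pi_n$. Then the law of $R_N$ tends to $\Pi_n$ by Lemma~\ref{lem:cont}. If $n=n(N)$ tends to infinity slowly enough, the law of $R_N$ tends to $\Pi$, and Lemma~\ref{lem:compact} completes the proof.
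\end{proof}

\begin{example}\label{ex:mix}
(i) \textbf{Random diffusion coefficient and random Hurst parameter:}
Let $C_\alpha$ and $\mu_N$ depend on a random element, and suppose that the hypotheses of Corollary~\ref{cor:BBDP} and condition~\eqref{eq:Lindeberg} hold conditionally on almost every value of it. By dominated convergence, $X^N$ converges on $\Hol_{\theta,t_0}$ to the corresponding mixture. This is the conditioning argument of~\cite[Theorem~3.1]{BBDP}. It now requires no moment of $C_\alpha^{-2}$ and no bounds which are uniform in the Hurst parameter. For instance, in Example~\ref{ex:fbm} the pair $(C_\alpha,H)$ may have any distribution on $(0,\infty)\times(1/2,1)$.

\medskip\noindent
(ii) \textbf{Failure of the Lindeberg condition:}
Let $C_\alpha=C_\beta$, $a\in(1/2,1)$ and $b=a-1/2$, so that $q_N=1/N$. Take $\mu_N:=(1-\frac1N)\delta_1+\frac1N\delta_{1/N}$. Then $Nq_N\ee_N(t)\to1-e^{-\gamma t}+\gamma t$. The exponents $d=1$ and $d'=3$ are the borderline values in Corollary~\ref{cor:BBDP}. The number of light particles converges in distribution to a Poisson variable $P$ with mean one. With $L_N=N\alpha_N$, Theorem~\ref{thm:mix}(ii) applies with
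\[
\Psi\equiv1,\qquad S(z)=\frac{\sigma}{\gamma(z+\gamma)}+\frac{\sigma P}{\gamma z}.
\]
The limit is an integrated Ornstein--Uhlenbeck process plus the independent term $\sqrt{\sigma P/\gamma}\;g\,t$, where $g$ is standard normal and independent of $P$. It is not Gaussian. A similar Poisson mechanism appears in~\cite{PS}.
\end{example}

\section{Proofs of the Results of Section~\ref{sec:statement}}\label{sec:proofs}

Two lemmas prepare the four steps.

\begin{lemma}\label{lem:measures}
Let $\pi_n$ be finite measures on $[0,\infty]$. Suppose that $S_{\pi_n}(z)$ has a finite limit for every rational $z>1$, or that $\Phi_{\pi_n}(t)$ has a finite limit for every rational $t\in(0,t_0]$. Then $\pi_n$ converges weakly to a measure $\pi$ which is determined by these limits, and $S_{\pi_n}\to S_\pi$, $\Phi_{\pi_n}\to\Phi_\pi$ on $(0,\infty)$. The same holds for random measures and convergence in probability to deterministic limits.
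\end{lemma}

\begin{proof}
For fixed $z,t>0$, both integrands are continuous and strictly positive on $[0,\infty]$. Hence the total masses are bounded, the sequence is weakly relatively compact, and the transforms converge along every weakly convergent subsequence. By analyticity, two limit points have the same $S_\pi$, respectively the same $\Phi_\pi$, on $(0,\infty)$. Since
\begin{equation}\label{eq:SPhi}
S_\pi(z)=z\int_0^\infty e^{-zt}\Phi_\pi(t)\,dt,
\end{equation}
they have the same $\Phi_\pi$ in both cases. A Bernstein function determines its constant term, its drift and its L\'evy measure~\cite[Theorem~3.2]{SSV}. For $\Phi_\pi$ these are $\pi(\{\infty\})$, $\pi(\{0\})$ and $(1+\lambda)\lambda^{-1}\pi(d\lambda)$ on $(0,\infty)$. So the limit point is unique. The random case follows by passing to almost surely convergent subsequences.
\end{proof}

In Definition~\ref{def:adm} we have $c=\Psi(1)$ and $S_\eta(z)=(\Psi(z)-\Psi(1))/(z-1)$. Therefore convergence in $\Pairs$ is equivalent to convergence of $c$ together with weak convergence of $\eta$ and $\pi$. It implies convergence of $\Psi$, $S$, $\Psi'$ and $S'$ at every $z>0$.

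For a deterministic environment $e$ we drop the index $N$. We write $\Psi_e,S_e$ for the rational functions~\eqref{eq:PsiS} and $R_e$ for the covariance of $X$. The symbol $*$ denotes convolution on $[0,\infty)$.

\begin{lemma}\label{lem:repr}
For every deterministic environment, $1/\Psi_e(z)=\sum_jc_j/(z-z_j)$ with finitely many distinct real $z_j$ and with $c_j>0$. Put
\[
\rho(t):=\sum_jc_je^{z_jt},\qquad r(t):=\int_0^t\rho(\tau)\,d\tau,\qquad C(t):=\sum_k\frac{\sigma\beta_k^2}{\lambda_k}e^{-\lambda_kt}.
\]
Then $V=\rho*F$ and $X=r*F$, where $F$ is a centered Gaussian process with covariance $C(|t-s|)$. The covariance $R_e$ satisfies~\eqref{eq:Laplace} for the pair $(\Psi_e,S_e)$.
\end{lemma}

\begin{proof}
For complex $z$,
\[
\operatorname{Im}\Psi_e(z)=\Big(M+\sum_k\frac{\alpha_k\beta_k}{m_k|z+\lambda_k|^2}\Big)\operatorname{Im}z ,
\]
so the zeros $z_j$ of $\Psi_e$ are real. On the real line $\Psi_e'>0$ away from the poles, and $1/\Psi_e$ vanishes at infinity. This gives the expansion, with $c_j=1/\Psi_e'(z_j)$.

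The third equation of~\eqref{eq:system} yields
\[
U^k_t=\widetilde U^k_t+\frac{\alpha_k}{m_k}\int_0^te^{-\lambda_k(t-s)}V_s\,ds,\qquad
\widetilde U^k_t:=u_0^ke^{-\lambda_kt}+\sqrt{2\sigma}\int_0^te^{-\lambda_k(t-s)}dW^k_s .
\]
The $\widetilde U^k$ are independent stationary Ornstein--Uhlenbeck processes with covariances $\sigma\lambda_k^{-1}e^{-\lambda_k|t-s|}$. Put $F:=\sum_k\beta_k\widetilde U^k$ and $G(t):=\sum_k\alpha_k\beta_km_k^{-1}e^{-\lambda_kt}$. Then
\[
M\dot V+\Big(\sum_k\alpha_k\Big)V-G*V=F,\qquad V_0=0.
\]
The Laplace transform of $\rho$ is $1/\Psi_e$. Hence $M\rho(0)=1$ and $\rho$ solves the homogeneous equation. By uniqueness for linear Volterra equations, $V=\rho*F$, and so $X=r*F$.

The function $\Psi_e$ increases on $[0,\infty)$. Thus $z>0$ and $\Psi_e(z)>0$ imply $z>\max_jz_j$, and then $\int_0^\infty e^{-zt}r(t)\,dt=1/(z\Psi_e(z))$. Now~\eqref{eq:Laplace} follows from Tonelli's theorem and
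\[
\int_0^\infty\!\!\int_0^\infty e^{-zs-wt}e^{-\lambda|t-s|}\,ds\,dt=\frac1{z+w}\Big(\frac1{z+\lambda}+\frac1{w+\lambda}\Big).\qedhere
\]
\end{proof}

\subsection{Step 1: Estimates which are uniform in the environment}

\begin{lemma}\label{lem:increments}
Let $X$ be a centered process with covariance $R\in\Covs$. Its increments are nonnegatively correlated, and $R$ is nonnegative and nondecreasing in each variable. Moreover,
\begin{equation}\label{eq:increments}
\E\big[(X_t-X_s)^2\big]\le\frac{t-s}{T-t}\,R(T,T),\qquad 0\le s<t<T.
\end{equation}
\end{lemma}

\begin{proof}
All assertions pass to limits, so let $R=R_e$. By Lemma~\ref{lem:repr},
\[
Q(s,t):=\E[V_sV_t]=\int_0^s\!\!\int_0^t\rho(u)\rho(u')\,C(|s-t-u+u'|)\,du'\,du .
\]
The integrand is positive, and it depends on $(s,t)$ only through $s-t$. Hence
\[
0\le Q(s,t)\le Q(s+h,t+h),\qquad h\ge0.
\]
The first inequality gives the assertions on signs and monotonicity. Now let $h:=t-s$ and $n:=\lfloor(T-s)/h\rfloor\ge(T-t)/h$. The squares $[s+jh,t+jh]^2$ with $0\le j<n$ lie in $[0,T]^2$ and have disjoint interiors. By the second inequality, the integral of $Q$ over each of them is at least $\E[(X_t-X_s)^2]$. Thus $R(T,T)\ge n\,\E[(X_t-X_s)^2]$.
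\end{proof}

\begin{lemma}\label{lem:compact}
For any constants $K_j$, the set $\{R\in\Covs: R(j,j)\le K_j\text{ for all }j\in\mathbb N\}$ is compact. For $R\in\Covs$, the centered Gaussian law $P_R$ with covariance $R$ is carried by $\Hol_{\theta,T}$, and $R\mapsto P_R$ is weakly continuous. For $T'>T$ and $K>0$, the family $\{P_R:R(T',T')\le K\}$ is tight on $\Hol_{\theta,T}$.
\end{lemma}

\begin{proof}
We have $|R(s,t)-R(s',t)|^2\le R(t,t)\,\E[(X_s-X_{s'})^2]$. So the first claim follows from~\eqref{eq:increments} and the Arzel\`a--Ascoli theorem.

Let $R(T',T')\le K$. Under $P_R$ we have $X_0=0$, and~\eqref{eq:increments} gives $\E|X_t-X_s|^p\le C_p|t-s|^{p/2}$ on $[0,T]$ for all $p\ge2$, with $C_p$ independent of $R$. Fix $\theta'\in(\theta,1/2)$. Kolmogorov's criterion~\cite[Chapter~I, Theorem~2.1]{RY} bounds the expected $\theta'$-H\"older norm of $X$ by a constant independent of $R$. Balls of this norm are relatively compact in $\Hol_{\theta,T}$, which proves tightness. Continuity follows from tightness and convergence of the finite dimensional distributions.
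\end{proof}

\begin{lemma}\label{lem:analytic}
Every $R\in\Covs$ is real analytic on $\{0<s<t\}$, and $t\mapsto R(t,t)$ is real analytic on $(0,\infty)$. Consequently, $R$ is determined by its restriction to $[0,t_0]^2$. If $R\ne0$, then $R(t,t)>0$ for all $t>0$.
\end{lemma}

\begin{proof}
For $s>0$ and $h\ge0$, split the integral $X_{s+h}=(r*F)(s+h)$ at time $s$ and rescale. This gives
\begin{align*}
R_e(s,s+h)={}&s^2\int_0^1\!\!\int_0^1r(sx)\,r(sy+h)\,C(s|x-y|)\,dx\,dy\\
&+sh\int_0^1\!\!\int_0^1r(sx)\,r(h(1-y))\,C(sx+hy)\,dx\,dy .
\end{align*}
The right hand side is an entire function of $(s,h)$. Consider the open convex cone $\Sigma:=\{\zeta\in\mathbb C:|\zeta|<2\operatorname{Re}\zeta\}$. Since $C$ and $\rho$ are positive combinations of real exponentials, we have for $\zeta\in\Sigma\cup\{0\}$
\[
|C(\zeta)|\le C(\operatorname{Re}\zeta),\qquad |r(\zeta)|=\Big|\zeta\int_0^1\rho(x\zeta)\,dx\Big|\le2\,r(\operatorname{Re}\zeta).
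\]
Therefore $|R_e(s,s+h)|\le16\,R_e(\operatorname{Re}s,\operatorname{Re}s+\operatorname{Re}h)$ for $s\in\Sigma$ and $h\in\Sigma\cup\{0\}$. If $R_{e_n}\to R$, these extensions are locally uniformly bounded, and Montel's theorem gives both analyticity statements. The identity theorem, symmetry and continuity show that the restriction to $[0,t_0]^2$ determines $R$. Finally, $R(t,t)=0$ for some $t>0$ forces $R=0$ on $[0,t]^2$ by monotonicity, and hence everywhere.
\end{proof}

\begin{lemma}\label{lem:growth}
If $\Psi_e(z)<0$ for some $z>0$, then
\[
R_e(t+h,t+h)\ge(e^{zh}-1)^2R_e(t,t),\qquad t,h>0.
\]
\end{lemma}

\begin{proof}
The function $\Psi_e$ has exactly one zero $z_0$ in $[0,\infty)$, and $z_0>z$. The other zeros $z_j$, $j\ge1$, are negative. Since $\Psi_e(0)<0$, the expansion of $1/\Psi_e$ at $0$ gives $\sum_{j\ge1}c_j/|z_j|<c_0/z_0$. Hence
\[
\frac{c_0}{z_0}\big(e^{z_0u}-1\big)\le r(u)\le\frac{c_0}{z_0}\,e^{z_0u},\qquad u\ge0 .
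\]
It follows that $r(u+h)\ge(e^{zh}-1)\,r(u)$. Insert this into
\[
R_e(t+h,t+h)\ge\int_0^t\!\!\int_0^t r(t+h-u)\,r(t+h-u')\,C(|u-u'|)\,du\,du'.\qedhere
\]
\end{proof}

\subsection{Step 2: From admissible pairs to covariances}

\begin{lemma}\label{lem:dense}
Let $(\Psi,S)\in\Pairs$ and $M>0$. There are numbers $L_N>0$ and deterministic environments $e_N$, with $N$ surround-particles and test mass $M$, such that $(\Psi_{e_N}/L_N,S_{e_N}/L_N^2)\to(\Psi,S)$. If $\Psi>0$ on $(0,\infty)$, the environments can be chosen dissipative.
\end{lemma}

\begin{proof}
We first disregard the number of particles. Call a pair \emph{elementary} if
\[
\Psi(z)=A-\sum_i\frac{p_i}{z+\lambda_i},\qquad S(z)=\sum_j\frac{s_j}{z+\lambda_j'},
\]
where the sums are finite and nonempty and all constants are positive. For such a pair put $A_0:=\sum_ip_i/\lambda_i$, and let $L>0$. For each $i$, take one particle with
\[
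m_i=\frac{\lambda_i}{\gamma},\qquad \alpha_i=\frac{LAp_i}{\lambda_iA_0},\qquad\beta_i=\frac{A_0}{A}\,\gamma m_i^2 .
\]
Then $\sum_i\alpha_i=LA$ and $\alpha_i\beta_i/m_i=Lp_i$. So these particles contribute $L\Psi$ to $\Psi_e$, and $O(1)$ to $S_e$ as $L\to\infty$. For each $j$, put $m_j':=\lambda_j'/\gamma$ and $\beta_j':=\gamma (m_j')^2/2$. Add $\lceil L^2s_j\lambda_j'/(\sigma(\beta_j')^2)\rceil$ particles with mass $m_j'$ and couplings $\alpha=L^{-2}$, $\beta=\beta_j'$. They contribute $O(1)$ to $\Psi_e$ and $L^2S+O(1)$ to $S_e$. Thus $(\Psi_e/L,S_e/L^2)\to(\Psi,S)$. The environments are dissipative if $\Psi(0)=A-A_0>0$.

For a general pair, approximate $\eta$ and $\pi$ weakly by nonzero finitely supported measures on $(0,\infty)$, and keep $c$. The resulting pairs $(\Psi^{(n)},S^{(n)})$ have the above form. If $\Psi(z_*)>0$, then $A\ge\Psi^{(n)}(z_*)>0$ for large $n$, so they are elementary. If $\Psi>0$ everywhere, replace $\Psi^{(n)}$ by $\Psi^{(n)}(\cdot+\eps_n)$, where $\eps_n\to0$ slowly enough that $\Psi^{(n)}(\eps_n)>0$ and the limit is unchanged.

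A diagonal argument now gives approximating environments $e^{(n)}$ with some numbers $N_n$ of particles. An additional particle with unit mass and $\alpha=\beta=\eps$ changes $\Psi_e$ and $S_e$ by $O(\eps)$, uniformly on $(0,\infty)$, and preserves dissipativity for small $\eps$. Using such particles, we may assume that $N_n$ is strictly increasing, and we obtain $e_N$ from $e^{(n)}$ for $N_n\le N<N_{n+1}$.
\end{proof}

\begin{lemma}\label{lem:cont}
For every $(\Psi,S)\in\Pairs$ there is exactly one continuous nonnegative function $R^{\Psi,S}$ which satisfies~\eqref{eq:Laplace} whenever $\Psi(z),\Psi(w)>0$. It belongs to $\Covs\setminus\{0\}$, and the map $(\Psi,S)\mapsto R^{\Psi,S}$ is continuous.
\end{lemma}

\begin{proof}
Uniqueness is that of the Laplace transform, and $R\neq0$ because $S>0$. Call an admissible pair \emph{good} if some $R\in\Covs$ satisfies~\eqref{eq:Laplace}. Let good pairs $(\Psi_n,S_n)$, with covariances $R_n$, converge to $(\Psi,S)\in\Pairs$. Take any $z_*$ with $\Psi(z_*)>0$. For large $n$, monotonicity of $R_n$ and~\eqref{eq:Laplace} with $z=w=z_*$ give
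\[
R_n(s,t)\le\frac{S_n(z_*)}{z_*\Psi_n(z_*)^2}\,e^{z_*(s+t)},
\]
and the prefactor is bounded. By Lemma~\ref{lem:compact}, the sequence $(R_n)$ is relatively compact in $\Covs$. By dominated convergence, every limit point satisfies~\eqref{eq:Laplace} for $z,w>z_*$. Since $\{\Psi>0\}$ is an open half-line and $z_*$ was an arbitrary point of it, $(\Psi,S)$ is good and $R_n\to R^{\Psi,S}$.

The pairs $(\Psi_e/L,S_e/L^2)$ are good by Lemma~\ref{lem:repr} and dense by Lemma~\ref{lem:dense}. Hence all admissible pairs are good, and the preceding argument proves continuity.
\end{proof}

Uniqueness also gives
\begin{equation}\label{eq:scaling}
R^{\ell\Psi,\,pS}=p\,\ell^{-2}R^{\Psi,S},\qquad \ell,p>0.
\end{equation}

\begin{lemma}\label{lem:ident}
If $R^{\Psi,S}=R^{\widetilde\Psi,\widetilde S}$ on $[0,t_0]^2$, then $(\widetilde\Psi,\widetilde S)=(\ell\Psi,\ell^2S)$ for some $\ell>0$.
\end{lemma}

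\begin{proof}
By Lemma~\ref{lem:analytic}, the covariances agree everywhere. So for large $z,w$ both pairs have the same function
\begin{equation}\label{eq:B}
B(z,w):=\frac{S(z)+S(w)}{\Psi(z)\Psi(w)}.
\end{equation}
Let $z<w$ and $x:=S(z)/S(w)$. Then $x\ge1$ and
\begin{equation}\label{eq:ratio}
\frac{4B(z,w)^2}{B(z,z)B(w,w)}=x+2+\frac1x .
\end{equation}
The right hand side is strictly increasing on $[1,\infty)$, so $B$ determines $x$. Hence $\widetilde S=\ell^2S$ on a half-line, for some $\ell>0$. There $\widetilde\Psi=\ell\Psi$, because $\Psi(z)=\sqrt{2S(z)/B(z,z)}$. Both identities extend to $(0,\infty)$ by analyticity.
\end{proof}

\subsection{Step 3: The criterion for convergence}

We call an admissible pair \emph{normalized} if $|\Psi(1)|+\Psi'(1)=1$, that is, if $|c|+\eta([0,\infty])=1$.

\begin{lemma}\label{lem:inverse}
Let $J$ be a dense subset of $[0,t_0)$, and let $e_n$ be deterministic environments. Suppose that $R_{e_n}$ converges pointwise on $J^2$ to a finite function $R$, and that $R(t_1,t_1)>0$ for some $t_1\in J$. Then exactly one normalized pair $(\Psi,S)$ satisfies $R^{\Psi,S}=R$ on $J^2$, and
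\[
\big(\Psi_{e_n}/L_n,\;S_{e_n}/L_n^2\big)\longrightarrow(\Psi,S),\qquad L_n:=|\Psi_{e_n}(1)|+\Psi_{e_n}'(1).
\]
In particular, $\Covs=\{0\}\cup\{R^{\Psi,S}:(\Psi,S)\in\Pairs\}$.
\end{lemma}

\begin{proof}
There is at most one such pair, by continuity of the covariances and Lemma~\ref{lem:ident}. It therefore suffices to find, within any given subsequence, a further subsequence which converges to such a pair.

The pairs $(\Psi_{e_n}/L_n,S_{e_n}/S_{e_n}(1))$ correspond to triples $(c,\eta,\pi)$ with $|c|+\eta([0,\infty])=1$ and $\pi([0,\infty])=1$. These triples form a compact set. Pass to a subsequence with limit $(c,\eta,\pi)$, and put $\Psi(z):=c+(z-1)S_\eta(z)$.

Suppose that $\Psi\le0$ on $(0,\infty)$. By~\eqref{eq:Psiprime}, either $\Psi\equiv-1$ or $\Psi$ is strictly increasing, so $\Psi<0$ everywhere. Choose $t_2\in J$ with $t_2>t_1$. For every $z>0$ we have $\Psi_{e_n}(z)<0$ for large $n$, and Lemma~\ref{lem:growth} gives
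\[
R(t_2,t_2)\ge\big(e^{z(t_2-t_1)}-1\big)^2R(t_1,t_1).
\]
This is impossible for large $z$. Hence $(\Psi,S_\pi)$ is admissible.

By Lemma~\ref{lem:cont} and~\eqref{eq:scaling}, $L_n^2R_{e_n}/S_{e_n}(1)\to R^{\Psi,S_\pi}$. Since $t_1>0$, the limit is positive at $(t_1,t_1)$ by Lemma~\ref{lem:analytic}. Thus $S_{e_n}(1)/L_n^2$ tends to some $p\in(0,\infty)$, and $(\Psi,pS_\pi)$ is the required pair.

For the last assertion, let $R_{e_n}\to R\ne0$ in $\Covs$. Apply the first part with a large $t_0$, and then Lemma~\ref{lem:cont}. Finally, $0\in\Covs$ by~\eqref{eq:scaling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Lemmas~\ref{lem:compact}, \ref{lem:cont}, \ref{lem:ident} and~\eqref{eq:scaling}. Part (iv) is Lemma~\ref{lem:dense}, except for the necessity of $\Psi>0$. For that, note that $\Psi_N>0$ in a dissipative environment, so $\Psi\ge0$. Since $\Psi$ is a positive constant or strictly increasing, $\Psi>0$.

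By Assumption~\ref{asmp:general} and Lemma~\ref{lem:repr}, the conditional law of $X^N$ given $\Env_N$ is $P_{R_N}$, where $R_N:=R^{\Psi_N,S_N}$.

Assume (b). Apply Lemma~\ref{lem:measures} to $\eta_N/L_N$ and $\pi_N/L_N^2$. It shows that $(\Psi,S)$ is admissible and that $(\Psi_N/L_N,S_N/L_N^2)\to(\Psi,S)$ in $\Pairs$, in probability. By~\eqref{eq:scaling} and Lemma~\ref{lem:cont}, $R_N\to R^{\Psi,S}$ in probability. By Lemma~\ref{lem:compact}, $P_{R_N}\to P_{R^{\Psi,S}}$ weakly on $\Hol_{\theta,T}$, in probability. Taking expectations proves (iii). Statement (a) follows, because $R^{\Psi,S}(t,t)>0$ for all $t>0$.

Assume (a), and let $Z$ be the limit and $R$ its covariance. Fix $s,t\in[0,t_0]$ and put $\Lambda_N:=\Var(X^N_s+X^N_t\,|\,\Env_N)$. For all real $u$,
\[
\E\big[e^{-u^2\Lambda_N/2}\big]=\E\big[e^{iu(X^N_s+X^N_t)}\big]\longrightarrow e^{-u^2\Var(Z_s+Z_t)/2}.
\]
By the continuity theorem for Laplace transforms, $\Lambda_N\to\Var(Z_s+Z_t)$ in probability. Using this also with $s=t$, we get $R_N(s,t)\to R(s,t)$ in probability. Choose $t_1<t_0$ with $R(t_1,t_1)>0$, and let $J$ consist of $t_1$ and the rational points of $[0,t_0)$. Every subsequence has a further subsequence along which $R_N\to R$ on $J^2$ almost surely. Along it, the normalized pairs converge almost surely by Lemma~\ref{lem:inverse}, and their limit depends only on $R$. This proves (b) with the stated $L_N$.
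\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Part (i) follows from Lemmas~\ref{lem:increments} and~\ref{lem:analytic}.

(ii) Stationarity of the increments means that $R(s,t)=\varphi(s)+\varphi(t)-\varphi(|t-s|)$, where $\varphi(t)=R(t,t)/2$. If this holds on $[0,t_0]^2$, it holds everywhere by Lemma~\ref{lem:analytic}. Write $\hat\varphi$ for the Laplace transform of $\varphi$. A function of this form has the double Laplace transform
\begin{equation}\label{eq:statLaplace}
\frac{z^2\hat\varphi(z)+w^2\hat\varphi(w)}{zw(z+w)} .
\end{equation}
So the function~\eqref{eq:B} satisfies $\partial_z\partial_wB=0$. At $z=w$ this reads $(1/\Psi)'\,(S/\Psi)'=0$. If $\Psi$ is not constant, both factors are negative for large $z$, which is a contradiction. Conversely, let $\Psi\equiv1$ and $\varphi(t):=\int_0^t\Phi_\pi(\tau)d\tau$. Then $z^2\hat\varphi(z)=S_\pi(z)$ by~\eqref{eq:SPhi}, so~\eqref{eq:statLaplace} coincides with~\eqref{eq:Laplace}.

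(iii) If $Z$ is self-similar, then $B$ is homogeneous. By~\eqref{eq:ratio}, $S(uz)/S(uw)=S(z)/S(w)$ for $u\ge1$ and large $z<w$. Differentiation at $u=1$ shows that $zS'(z)/S(z)$ is constant. So $S$ is a multiple of a power, and so is $\Psi=\sqrt{2S(z)/B(z,z)}$, first for large $z$ and then everywhere. The monotonicity and concavity properties noted after Definition~\ref{def:adm} force
\[
\Psi(z)=c_1z^\vartheta,\qquad S(z)=c_2z^{1-2h},\qquad \vartheta\in[0,1],\quad h\in[1/2,1],\quad c_1,c_2>0.
\]
All these pairs are admissible. Indeed, $z^{-p}=S_{\pi_p}(z)$ for $0\le p\le1$, where $\pi_0=\delta_\infty$, $\pi_1=\delta_0$, and otherwise $\pi_p$ is a multiple of $\lambda^{-p}(1+\lambda)^{-1}d\lambda$. Moreover, $z^{1-p}=1+(z-1)S_\eta(z)$ with $\eta(d\lambda)=\frac{\lambda}{1+\lambda}\pi_p(d\lambda)$. By (ii), the pair $(1,z^{1-2h})$ gives a multiple of $B^h$. Applying $I^\vartheta$ multiplies the transform~\eqref{eq:Laplace} by $(zw)^{-\vartheta}$, and $I^\vartheta B^h$ is self-similar with index $h+\vartheta$.
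\end{proof}

\subsection{Step 4: Independent masses}

Let Assumption~\ref{asmp:iid} hold. Put
\[
\kappa_N:=\frac{\gamma N\alpha_N^2}{\sigma\beta_N},\qquad
\pi^*_N:=q_N\sum_{k=1}^N\frac{\sigma}{\lambda_{k,N}(1+\lambda_{k,N})}\,\delta_{\lambda_{k,N}},\qquad S_N^*:=S_{\pi_N^*}.
\]
Comparing the sums in~\eqref{eq:PsiS} term by term, we obtain
\begin{align}
\frac{S_N(z)}{(N\alpha_N)^2}&=(1+o(1))\,S^*_N(z),\label{eq:iid1}\\
\frac{\Psi_N(z)}{N\alpha_N}&=\frac{Mz}{N\alpha_N}+1+o(1)-(1+o(1))\,\kappa_NS^*_N(z),\label{eq:iid2}\\
\frac{\Psi_N'(1)}{N\alpha_N}&=\frac{M}{N\alpha_N}+(1+o(1))\,\kappa_N\big|(S^*_N)'(1)\big|,\label{eq:iid3}
\end{align}
where each $o(1)$ is bounded by a deterministic null sequence. Furthermore,
\[
\Phi_{\pi^*_N}(t)=\frac{\sigma}{\gamma^2}\sum_{k=1}^N\xi_{k,N}(t),\qquad \xi_{k,N}(t):=q_N\,\frac{1-e^{-\gamma m_{k,N}t}}{m_{k,N}^2}.
\]
The next lemma is a case of the classical weak law for triangular arrays~\cite{GK}. We include its short proof.

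\begin{lemma}\label{lem:LLN}
Let $q_N\to0$, $t>0$ and $x\in[0,\infty)$. Then $\sum_k\xi_{k,N}(t)\to x$ in probability if and only if (C2) holds and
\[
A_N:=N\,\E\big[\xi_{1,N}(t);\,m_{1,N}>q_N\big]\longrightarrow x.
\]
\end{lemma}

\begin{proof}
Write $\xi:=\xi_{1,N}(t)$ and $m:=m_{1,N}$. By taking Laplace transforms, the convergence in probability is equivalent to
\[
B_N(u):=N\,\E[1-e^{-u\xi}]\longrightarrow ux\qquad\text{for all }u>0 .
\]
This implies $N\,\E[(1-e^{-\xi})^2]=2B_N(1)-B_N(2)\to0$. Since $q_N\to0$, we have $\xi\ge\gamma t/(2K)$ on $\{m\le Kq_N\}$ for large $N$, and (C2) follows.

So we may assume (C2) in both directions. We always have $\xi\le\gamma tq_N/m$. For $K\ge1$, the event $\{m\le Kq_N\}$ therefore contributes $o(1)$ to both $A_N$ and $B_N(u)$. On its complement, $(1-u\gamma t/K)\,u\xi\le1-e^{-u\xi}\le u\xi$. Hence
\[
(1-u\gamma t/K)\,uA_N-o(1)\le B_N(u)\le uA_N+o(1).
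\]
Let $N\to\infty$ and then $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
(i) By Lemma~\ref{lem:LLN}, $\Phi_{\pi_N^*}(t)\to\sigma\gamma^{-2}\dot v(t)$ in probability for $t\in(0,t_0]$. By Lemma~\ref{lem:measures}, $\pi_N^*$ converges in probability to a deterministic measure $\pi$ with $\Phi_\pi=\sigma\gamma^{-2}\dot v$ on $(0,t_0]$. We have $\pi\ne0$, because $v\not\equiv0$. By (C1), \eqref{eq:iid1} and~\eqref{eq:iid2}, the criterion~\eqref{eq:criterion} holds with $L_N=N\alpha_N$ and the pair $(1,S_\pi)$. The claim follows from Theorem~\ref{thm:main}(iii) and Proposition~\ref{prop:limits}(ii).

(ii) All limits of random quantities below are in probability. By Theorem~\ref{thm:main} and Proposition~\ref{prop:limits}(ii), the criterion~\eqref{eq:criterion} holds with a constant $\Psi$. After multiplying $L_N$ by this constant, the limiting pair is $(1,S_\pi)$, and $\sigma\gamma^{-2}v(t)=\int_0^t\Phi_\pi(\tau)d\tau$.

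Put $x_N:=N\alpha_N/L_N$. By~\eqref{eq:iid1} and Lemma~\ref{lem:measures}, $x_N^2\pi_N^*\to\pi$. Since $\Psi_N'(1)/L_N\to0$, formula~\eqref{eq:iid3} gives
\begin{equation}\label{eq:iid4}
\frac{M}{L_N}\longrightarrow0,\qquad \frac{\kappa_N}{x_N}\;x_N^2\big|(S_N^*)'(1)\big|\longrightarrow0 .
\end{equation}
Since $\Psi_N(1)/L_N\to1$, formula~\eqref{eq:iid2} then gives
\begin{equation}\label{eq:iid5}
(1+o(1))\,x_N-(1+o(1))\,\frac{\kappa_N}{x_N}\;x_N^2S_N^*(1)\longrightarrow1 .
\end{equation}
In particular, $\PP(x_N\ge1/2)\to1$.

We claim that $\kappa_N/x_N\to0$. This is clear if (C1) is assumed. If $v$ is not of the form $c_1t+c_2t^2$, then $\pi((0,\infty))>0$. In that case $x_N^2|(S_N^*)'(1)|\to|S_\pi'(1)|>0$, and the claim follows from~\eqref{eq:iid4}. Now~\eqref{eq:iid5} gives $x_N\to1$. Consequently,
\[
N\alpha_N\to\infty,\qquad\kappa_N\to0,\qquad\pi_N^*\to\pi .
\]

Next we show that $q_N\to0$ if $\pi((0,\infty))>0$. Choose a compact interval $I\subset(0,\infty)$ whose interior has positive $\pi$-measure. The number $Y_N$ of indices $k$ with $\lambda_{k,N}\in I$ is binomial, and $\PP(Y_N=0)\to0$ by the portmanteau theorem. This forces $\E[Y_N]\to\infty$, and hence $Y_N\to\infty$ by Chebyshev's inequality. On the other hand, $q_NY_N$ is at most a constant multiple of $\pi_N^*([0,\infty])$, which is bounded in probability. So $q_N\to0$.

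Thus (C1) holds in both cases. Finally, $\Phi_{\pi_N^*}(t)\to\Phi_\pi(t)=\sigma\gamma^{-2}\dot v(t)$, and Lemma~\ref{lem:LLN} gives (C2) and (C3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BBDP}]
We have $q_N=(C_\beta/C_\alpha)^2N^{-2(1+b-a)}$, and~\eqref{eq:triangle} is (C1). The mean measure $\bar\pi_N:=\E[\pi_N^*]$ satisfies $\Phi_{\bar\pi_N}=\sigma\gamma^{-2}Nq_N\ee_N$. So it is finite for large $N$, and by Lemma~\ref{lem:measures} it converges weakly to the required $\pi$.

Since $Nq_N\ee_N\to\dot v$, condition (C3) says that the part of $Nq_N\ee_N(t)$ coming from $(0,q_N]$ tends to zero. For small $y$ we have $\gamma t/(2y)\le y^{-2}(1-e^{-\gamma yt})\le\gamma t/y$. Hence (C3) is equivalent to~\eqref{eq:Lindeberg} for $K=1$. For $K\ge1$,
\[
Nq_N\int_{(q_N,Kq_N]}\frac{\mu_N(dy)}y\;\le\; N\mu_N\big((0,Kq_N]\big)\;\le\; K\,Nq_N\int_{(0,Kq_N]}\frac{\mu_N(dy)}y .
\]
So (C2) and (C3) together are equivalent to~\eqref{eq:Lindeberg}, and Theorem~\ref{thm:iid} gives the stated equivalence.

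It remains to check (a)--(c). For every $\eps\in(0,1)$ and all large $N$, the expression in~\eqref{eq:Lindeberg} is at most $2\gamma\sigma^{-1}\bar\pi_N([0,\eps])$. Its upper limit is therefore at most $2\gamma\sigma^{-1}\pi([0,\eps])$, which tends to zero with $\eps$ under~(a). Under (b), the expression vanishes for large $N$. Under (c), it is at most
\[
K^3Nq_N^4\int y^{-4}\mu_N(dy)=O\big(N^{d'-7-8(b-a)}\big)\longrightarrow0.\qedhere
\]
\end{proof}

\end{document}
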